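\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calS}{\mathcal S}
\newcommand{\mes}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\what}{\widehat}
\newcommand{\trip}{|\!|\!|}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the structure formula]{A direct proof of the structure formula for wave operators with small scaling invariant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beceanu--Schlag structure formula for the wave operators of $-\Delta+V$ in $\R^3$, with $V$ small in a scaling invariant norm. The structure function is written down explicitly, and only one of their two smallness conditions is needed.
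\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H_0=-\Delta$ and $H=H_0+V$ in $\R^3$, with $V$ real-valued. Yajima~\cite{yajima} proved that the wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
are bounded on all Lebesgue spaces if $V$ decays fast enough and zero energy is regular. Following~\cite{bec}, Beceanu and Schlag~\cite{BS1} showed that $W_\pm-I$ is in fact an integrable superposition of reflections and translations. In~\cite{BS2} they reached a class of small potentials which respects the scaling $V\mapsto\lambda^2V(\lambda x)$. It is described by the following norms. Throughout, $\what f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $P=\R\times\Sph^2$ carries the measure $dp=dr\,d\omega$.

\begin{definition}[\cite{BS2}]
\label{def:norms}
For a function or a measure $U$ on $\R^3$ put
\begin{equation}\label{eq:L}
L_U(r,\omega)=\int_0^\infty\what U(-\tau\omega)e^{ir\tau/2}\,\tau\,d\tau,\qquad \trip U\trip=\|L_U\|_{L^1(P)}.
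\end{equation}
The \emph{slice} $V_{s,\omega}$ is $V$ times the surface measure of the plane $x\cdot\omega=s$, and
\[
\|V\|_B=\sup_{\omega\in\Sph^2}\int_\R\trip V_{s,\omega}\trip\,ds,\qquad
\|V\|_{\dot B^{\frac12}}=\sum_{j\in\Z}2^{j/2}\big\|\one_{[2^j\le|x|\le2^{j+1}]}V\big\|_2 .
\]
\end{definition}

If $V$ is not a Schwartz function, \eqref{eq:L} is read as a distributional Fourier transform, see Section~\ref{sec:norms}. We write $S_\omega x=x-2(x\cdot\omega)\omega$. For a family of complex measures $g(x,dy,\omega)$ in $y$, the norm $\|g(x,dy,\omega)\|_{\mes_yL^\infty_x}$ is the mass of the least measure that dominates $|g(x,\cdot,\omega)|$ for all $x$.

\begin{theorem}[\cite{BS2}]
\label{thm:BS}
If $c_0>0$ is a sufficiently small absolute constant and $V$ is real-valued with $\|V\|_B+\|V\|_{\dot B^{\frac12}}\le c_0$, then
\begin{equation}\label{eq:struct}
(W_+f)(x)=f(x)+\int_{\Sph^2}\int_{\R^3}g(x,dy,\omega)f(S_\omega x-y)\,d\omega\qquad\forall\;f\in L^2,
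\end{equation}
where $\int_{\Sph^2}\|g(x,dy,\omega)\|_{\mes_yL^\infty_x}\,d\omega\les c_0$. The same is true of $W_-$.
\end{theorem}

The proof in~\cite{BS2} regularizes the Born series, encodes its terms by distributional kernels on $\R^9$, and estimates these in two nested Banach algebras with the help of a third space of kernels. It then passes from Schwartz potentials to general ones by approximation. The purpose of this note is to show that none of this is necessary. The direct argument also gives a little more.

\begin{theorem}
\label{thm:main}
Let $V\in L^{\frac32}(\R^3)$ be real-valued with $\|V\|_B<16\pi^3$. Then $W_\pm$ exist, and \eqref{eq:struct} holds with a structure function satisfying
\begin{equation}\label{eq:gbound}
\int_{\Sph^2}\|g(x,dy,\omega)\|_{\mes_yL^\infty_x}\,d\omega\le\frac{\|V\|_B}{16\pi^3-\|V\|_B}.
\end{equation}
The integral in \eqref{eq:struct} converges absolutely for a.e.\ $x$. The formula for $W_-$ is obtained by replacing $g$ with $\ov g$.
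\end{theorem}

H\"older's inequality on dyadic shells gives $\dot B^{\frac12}\subset L^{\frac32}$. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:BS}, with any $c_0\le8\pi^3$.

The proof rests on one remark: \emph{on each plane parallel to its mirror, a reflection acts as a translation.} Translations commute with the free evolution. So if $V$ is cut into slices parallel to the mirror of the preceding reflection, the next Born term becomes an integral of first Born terms of slices. These are again superpositions of reflections. Each step costs a factor $\|V\|_B/16\pi^3$, and one sums a geometric series.

The idea of slicing, and the norm $\|\cdot\|_B$ which measures its cost, belong to Beceanu and Schlag, see~\cite[Lemma~2.4]{BS2}. They apply it to estimate a kernel, whereas here it yields an exact identity for a single reflection. The formula for the first Born term, and representations of the higher ones as iterated integrals, go back to Yajima~\cite{yajima}; see also~\cite[Section~5]{BS1}. We derive the former for slices from Galilean invariance, which is used in a similar way by Soffer and Wu~\cite{SW}. Constructing the wave operator from equation~\eqref{eq:Fried} below is the method of Friedrichs~\cite{fried}; for related constructions see Kato~\cite{kato} and Melin~\cite{melin}. No result of these papers is assumed. Beyond textbook analysis we use only the two free estimates~\eqref{eq:free}.

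\section{The wave operator and the Friedrichs equation}
\label{sec:wave}

Let $V\in L^{\frac32}$ be real-valued. As usual $H$ is the form sum, whose domain is $\{u\in H^1\mid-\Delta u+Vu\in L^2\}$. We write $f_t=e^{-itH_0}f$ and $\la f,h\ra=\int f\,\ov h$. For $f,h$ in the Schwartz space $\calS$ one has
\begin{equation}\label{eq:free}
\|f_t\|_\infty\le C_f\la t\ra^{-\frac32},\qquad\|h_t\|_{L^4_tL^3_x}\le C\|h\|_2 .
\end{equation}
These are the dispersive estimate and a non-endpoint Strichartz estimate, see for example~\cite{keetao}. Suppose that $A$ is linear and $\|Af\|_\infty\le M\|f\|_\infty$ on $\calS$. By H\"older's inequality, for $T\ge0$,
\begin{equation}\label{eq:abs}
\int_T^\infty\!\!\int_{\R^3}|V\,(Af_t)\,h_t|\,dx\,dt\le C_f'\,M\,\|V\|_{\frac32}\,\la T\ra^{-\frac34}\,\|h\|_2 .
\end{equation}
We may therefore define $\Gamma(VA)f\in L^2$, for $f\in\calS$, by
\[
\la\Gamma(VA)f,h\ra=i\int_0^\infty\la VAf_t,h_t\ra\,dt,\qquad h\in\calS .
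\]

\begin{lemma}
\label{lem:Fried}
Let $\Omega$ be bounded on $L^2$, with $\|\Omega f\|_\infty\le M\|f\|_\infty$ on $\calS$. If
\begin{equation}\label{eq:Fried}
\Omega f=f+\Gamma(V\Omega)f\qquad\forall\;f\in\calS,
\end{equation}
then $W_+$ exists and equals $\Omega$.
\end{lemma}

\begin{proof}
Let $f,h\in\calS$ and $T\in\R$. Applying \eqref{eq:Fried} to $f_T$ and pairing with $h_T$ gives
\begin{equation}\label{eq:T}
\la(\Omega-I)f_T,h_T\ra=i\int_T^\infty\la V\Omega f_t,h_t\ra\,dt .
\end{equation}
By \eqref{eq:abs} and duality, $\|\Omega f_T-f_T\|_2\to0$ as $T\to\infty$.

The integrand in \eqref{eq:T} is continuous in $t$. Differentiating at $T=0$ we find
\[
(-\Delta+V)\Omega f=\Omega H_0f
\]
in the sense of distributions. Since $V\Omega f\in L^{\frac32}\subset H^{-1}$, it follows that $\Omega f\in H^1$. Thus $\Omega f$ lies in the domain of $H$, and $H\Omega f=\Omega H_0f$. The same applies to each $f_t$, so $\frac{d}{dt}e^{itH}\Omega f_t=0$, that is, $e^{itH}\Omega f_t=\Omega f$. Consequently
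\[
\|e^{iTH}f_T-\Omega f\|_2=\|f_T-\Omega f_T\|_2\to0\qquad\text{as }T\to\infty .
\]
The limit extends from $\calS$ to $L^2$ by density.
\end{proof}

\section{The norms of Definition~\ref{def:norms} for rough potentials}
\label{sec:norms}

This section only fixes the meaning of $\|V\|_B$ for a Borel function $V\in L^{\frac32}$. For every $\omega$ and a.e.\ $s$, the restriction $w$ of $V$ to the plane $x\cdot\omega=s$ belongs to $L^{\frac32}(\R^2)$. The slice $U=V_{s,\omega}$ then has Fourier transform $e^{-is\xi\cdot\omega}\what w(\xi')$, where $\xi'$ is the projection of $\xi$ onto $\omega^\perp$. By the Hausdorff--Young inequality, the $L^3$ norm of $\what U$ on any unit cube is $\les\|w\|_{\frac32}$. Summing over cubes,
\begin{equation}\label{eq:HY}
\int_{\Sph^2}\int_0^\infty|\what U(-\tau\sigma)|\,\frac{\tau\,d\tau\,d\sigma}{\la\tau\ra^3}
=\int_{\R^3}\frac{|\what U(\xi)|}{|\xi|\la\xi\ra^3}\,d\xi\les\|w\|_{\frac32}.
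\end{equation}
So for a.e.\ $\sigma\in\Sph^2$, formula \eqref{eq:L} defines a tempered distribution on the line:
\begin{equation}\label{eq:Lweak}
\int_\R L_U(r,\sigma)\psi(r)\,dr=\int_0^\infty\what U(-\tau\sigma)\Big[\int_\R e^{ir\tau/2}\psi(r)\,dr\Big]\tau\,d\tau,\qquad\psi\in\calS(\R).
\end{equation}
We set $\trip U\trip=\infty$ unless $L_U$ is given by a function in $L^1(P)$.

If $\|V\|_B<\infty$, there is a Borel function $\Lambda$ on $\R\times\Sph^2\times P$ such that, for every $\omega$,
\begin{equation}\label{eq:Lambda}
\Lambda(s,\omega;\cdot)=L_{V_{s,\omega}}\ \text{ for a.e.\ }s,\qquad\int_\R\int_P|\Lambda(s,\omega;p)|\,dp\,ds\le\|V\|_B .
\end{equation}
Indeed, insert the factors $e^{-|x|^2/k}$ and $e^{-\tau^2/k}$ into the integrals defining $\what{V_{s,\omega}}$ and $L_{V_{s,\omega}}$, respectively. These Gauss means converge a.e.\ as $k\to\infty$, and they are Borel in all variables if divergent integrals and limits are set equal to zero.

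In~\cite{BS2} a rough potential $V$ is a limit of Schwartz functions $V^k$ which are Cauchy for $\|\cdot\|_B+\|\cdot\|_{\dot B^{\frac12}}$. Our definition covers these. To see this, fix $\omega$. Along a subsequence, for a.e.\ $s$, the restrictions of $V^k$ to the plane $x\cdot\omega=s$ converge in $L^{\frac32}$ to that of $V$, and $L_{V^k_{s,\omega}}$ converges in $L^1(P)$. By \eqref{eq:HY} and \eqref{eq:Lweak} the limit is $L_{V_{s,\omega}}$. Fatou's lemma gives $\|V\|_B\le\lim_k\|V^k\|_B$.

\section{Reflections, slices, and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Put $\kappa=i/(16\pi^3)$. For $y\in\R^3$ and $p=(r,\omega)\in P$ let
\[
T_yf(x)=f(x-y),\qquad E_pf(x)=\one_{[r+2x\cdot\omega>0]}\,f(S_\omega x-r\omega).
\]
Thus $E_p$ reflects across the plane $r+2x\cdot\omega=0$ and then restricts to one side of it. Both operators are contractions on every $L^q$. The remark from the introduction reads
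\begin{equation}\label{eq:key}
E_pT_yf(x)=\one_{[r+2s>0]}\,T_{y+(r+2s)\omega}f(x)\qquad\text{whenever }x\cdot\omega=s .
\end{equation}
We first compute the Born term of a single slice.

\begin{lemma}
\label{lem:slice}
Let $U$ be a slice with density in $L^{\frac32}(\R^2)$ and $\trip U\trip<\infty$. Then for $f,h\in\calS$,
\begin{equation}\label{eq:slice}
i\int_0^\infty\Big(\int f_t\,\ov{h_t}\,dU\Big)dt=\kappa\int_PL_U(p)\,\la E_pf,h\ra\,dp .
\end{equation}
\end{lemma}

\begin{proof}
Taking Fourier transforms shows that
\[
\big(e^{itH_0}e^{ix\cdot\xi}e^{-itH_0}f\big)(x)=e^{it|\xi|^2+ix\cdot\xi}f(x+2t\xi).
\]
Hence, by Parseval's identity, the left-hand side of \eqref{eq:slice} equals
\[
\frac{i}{(2\pi)^3}\int_0^\infty\!\!\int_{\R^3}\what U(\xi)\,e^{it|\xi|^2}F(\xi,2t\xi)\,d\xi\,dt,\qquad
F(\xi,\eta)=\int_{\R^3}e^{ix\cdot\xi}f(x+\eta)\ov{h(x)}\,dx .
\]
As $F\in\calS(\R^6)$, we have $\int_0^\infty|F(\xi,2t\xi)|\,dt\les|\xi|^{-1}\la\xi\ra^{-3}$. The double integral therefore converges absolutely, by \eqref{eq:HY}. The substitution $\xi=-\tau\omega$, $t=\rho/(2\tau)$ turns it into
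\[
\kappa\int_{\Sph^2}\int_0^\infty\!\!\int_0^\infty\what U(-\tau\omega)\Big[\int_{\R^3}e^{i\tau(\rho-2x\cdot\omega)/2}f(x-\rho\omega)\ov{h(x)}\,dx\Big]\tau\,d\tau\,d\rho\,d\omega .
\]
For fixed $\rho,\omega$ the bracket is $\int e^{ir\tau/2}\psi(r)\,dr$, where $\psi\in\calS(\R)$ is the image of $f(x-\rho\omega)\ov{h(x)}\,dx$ under the map $x\mapsto\rho-2x\cdot\omega$. Evaluating the $\tau$-integral by \eqref{eq:Lweak}, we obtain
\[
\kappa\int_{\Sph^2}\int_0^\infty\!\!\int_{\R^3}L_U(\rho-2x\cdot\omega,\omega)\,f(x-\rho\omega)\,\ov{h(x)}\,dx\,d\rho\,d\omega .
\]
The integral of the absolute value here is at most $\trip U\trip\,\|f\|_\infty\|h\|_1$. Changing variables from $\rho$ to $r=\rho-2x\cdot\omega$ yields the right-hand side of \eqref{eq:slice}.
\end{proof}

Integration over parallel slices now handles any operator of the form \eqref{eq:key}.

\begin{lemma}
\label{lem:layer}
Let $V\in L^{\frac32}$ with $\|V\|_B<\infty$. Given $\omega\in\Sph^2$ and Borel maps $c:\R\to\{0,1\}$ and $b:\R\to\R^3$, define $Af(x)=c(s)\,T_{b(s)}f(x)$, where $s=x\cdot\omega$. Then for $f\in\calS$,
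\[
\Gamma(VA)f=\kappa\int_\R\int_Pc(s)\,\Lambda(s,\omega;p)\,E_pT_{b(s)}f\,dp\,ds .
\]
\end{lemma}

\begin{proof}
Translations commute with $e^{-itH_0}$. By \eqref{eq:abs} and Fubini's theorem,
\[
\la\Gamma(VA)f,h\ra=\int_\R c(s)\Big[\,i\int_0^\infty\Big(\int(T_{b(s)}f)_t\,\ov{h_t}\,dV_{s,\omega}\Big)dt\Big]ds .
\]
For a.e.\ $s$, Lemma~\ref{lem:slice} applies to the bracket, with $T_{b(s)}f$ in place of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=|\kappa|\,\|V\|_B<1$ and fix any $\omega_0\in\Sph^2$. For $n\ge1$ and $z=(s_1,p_1,\dots,s_n,p_n)\in(\R\times P)^n$, with $p_j=(r_j,\omega_j)$, define
\[
a_n(z)=\kappa^n\prod_{j=1}^n\Lambda(s_j,\omega_{j-1};p_j)\prod_{j=1}^{n-1}\one_{[r_j+2s_{j+1}>0]},\qquad
y_n(z)=\sum_{j=1}^{n-1}(r_j+2s_{j+1})\,\omega_j .
\]
Discard the indicators and integrate $|a_n|$ in $(s_n,p_n)$, then in $(s_{n-1},p_{n-1})$, and so on. By \eqref{eq:Lambda} each integration contributes at most $\|V\|_B$, whatever the preceding direction. Hence
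\begin{equation}\label{eq:an}
\|a_n\|_1\le\theta^n .
\end{equation}
It follows that
\[
\Omega_n=\int a_n(z)\,E_{p_n}T_{y_n(z)}\,dz
\]
has norm at most $\theta^n$ on both $L^2$ and $L^\infty$, and that $\Omega=I+\sum_{n\ge1}\Omega_n$ converges in both operator norms.

Lemma~\ref{lem:layer} with $\omega=\omega_0$, $c=1$, $b=0$ says that $\Gamma(V)=\Omega_1$ on $\calS$. By \eqref{eq:key}, the lemma also applies to $A=E_{p_n}T_{y_n}$, with
\[
\omega=\omega_n,\qquad c(s)=\one_{[r_n+2s>0]},\qquad b(s)=y_n+(r_n+2s)\,\omega_n .
\]
Renaming its variables $(s,p)$ as $(s_{n+1},p_{n+1})$, we get
\[
\Gamma(V\Omega_n)=\int a_n(z)\,\Gamma(VE_{p_n}T_{y_n(z)})\,dz=\Omega_{n+1}.
\]
The first equality is Fubini's theorem, justified by \eqref{eq:abs} and \eqref{eq:an}. The same two bounds permit summation in $n$, whence $\Gamma(V\Omega)=\Omega-I$ on $\calS$. By Lemma~\ref{lem:Fried}, $W_+$ exists and equals $\Omega$. In other words, for all $f\in L^2$,
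\begin{equation}\label{eq:explicit}
W_+f(x)=f(x)+\sum_{n\ge1}\int a_n(z)\,\one_{[r_n+2x\cdot\omega_n>0]}\,f\big(S_{\omega_n}x-r_n\omega_n-y_n(z)\big)\,dz ,
\end{equation}
with absolute convergence for a.e.\ $x$ by Minkowski's inequality.

It remains to read off $g$. Write $z=(z',\omega_n)$, and note that $y_n$ depends only on $z'$. For Borel sets $Y\subset\R^3$ put
\begin{align*}
g(x,Y,\omega)&=\sum_{n\ge1}\int\one_Y(r_n\omega+y_n)\,\one_{[r_n+2x\cdot\omega>0]}\,a_n(z',\omega)\,dz',\\
\nu_\omega(Y)&=\sum_{n\ge1}\int\one_Y(r_n\omega+y_n)\,|a_n(z',\omega)|\,dz' .
\end{align*}
By \eqref{eq:an}, $\int_{\Sph^2}\nu_\omega(\R^3)\,d\omega\le\theta/(1-\theta)$. We set $g=0$ on the null set of $\omega$ where $\nu_\omega$ is infinite. Then \eqref{eq:explicit} is exactly \eqref{eq:struct}. Moreover $|g(x,\cdot,\omega)|\le\nu_\omega$ for every $x$, which proves \eqref{eq:gbound}. (The measure $g(x,\cdot,\omega)$ is continuous in $x$ in total variation. So the supremum in \eqref{eq:gbound} may be taken over rational $x$, and the integrand is measurable.)

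Finally, since $V$ is real-valued, $W_-$ exists as well and $W_-f=\ov{W_+\ov f}$.
\end{proof}

\end{document}
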